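\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}

\title[A short proof of the LIL for inner functions]
{A short proof of the law of the iterated logarithm for inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Tripathi [arXiv:2607.20164] recently proved a law of the iterated
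logarithm (LIL), with the full cluster set, for linear combinations of the
iterates of an inner function that fixes the origin and is not a rotation. We
give a short, self-contained proof of their theorem under the same hypotheses.
A scalar quadratic recursion shows that the conditional Laplace transform of a
block of the sum is Gaussian up to a small error, uniformly on the circle. Both
halves of the LIL follow from this one estimate, using only Doob's maximal
inequality and the first Borel--Cantelli lemma.
\end{abstract}

\maketitle

\section{Introduction}

For a sum of independent centered random variables with total variance $s_N^2$,
the central limit theorem (CLT) describes the typical fluctuations, which are of
size $s_N$. The law of the iterated logarithm (LIL) describes the extreme ones,
which are of size $\sqrt{2s_N^2\log\log s_N^2}$. Kolmogorov~\cite{Kol} proved the
LIL when the $N$th summand is uniformly $o(s_N/\sqrt{\log\log s_N^2})$. His
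argument rests on two facts: the Laplace transform of a block of summands is
nearly Gaussian, and disjoint blocks are independent. Many later variants are
surveyed in~\cite{Bin}.

In analysis, the standard substitute for independence is lacunarity. The LIL for
lacunary trigonometric series was developed by Salem and Zygmund~\cite{SZ} and by
Erd\H{o}s and G\'al~\cite{EG}, and Weiss~\cite{Wei} obtained it under the exact
analogue of Kolmogorov's condition.

The lacunary series $\sum b_nz^{2^n}$ is a linear combination of the iterates of
$z\mapsto z^2$, and one may replace this map by another inner function fixing the
origin. Nicolau and Soler i Gibert~\cite{NS1,NS2} proved the CLT for the
resulting sums. Chen, Fu, Lin and Qiu~\cite{CFLQ} found a short proof of it by
means of reverse martingales. Building on their decomposition, Kumar and
Tripathi~\cite{KT} proved the LIL. Theirs is the only proof we know of for general
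coefficients, and it passes through a long argument about vector-valued reverse
martingale differences. The purpose of this paper is to show that the two facts
behind Kolmogorov's argument have a common, elementary substitute for inner
functions, from which the LIL follows quickly.

\section{Setup and main results}\label{sec:setup}

Let $\D$ be the open unit disc, $\T$ the unit circle and $m$ the normalized
Lebesgue measure on $\T$. We view $(\T,m)$ as a probability space and write $\E$
for expectation. A holomorphic map $f:\D\to\D$ is \emph{inner} if its radial
limits have modulus one almost everywhere. These limits define a Borel map
$T_f:\T\to\T$, which we set equal to $1$ on the exceptional null set.

Throughout, $f$ is an inner function with $f(0)=0$ that is not a rotation, and
\[
 \lambda=f'(0),\qquad r=|\lambda|,\qquad \kappa=1-r^2,\qquad
 \mu=\overline{f''(0)}/2 .
\]
Schwarz's lemma gives $r<1$ and Cauchy's estimate gives $|\mu|\le1$. Let
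$X_0(z)=z$ and let $X_{n+1}=T_f\circ X_n$ be the successive iterates of $T_f$.
For a complex sequence $(b_n)_{n\ge0}$, put
\[
 S_N=\sum_{n=0}^{N-1}b_nX_n,\qquad \sigma_N^2=\E|S_N|^2,\qquad
 B_N=\sum_{n=0}^{N-1}|b_n|^2 .
\]
With $L(x)=\log\max\{e,x\}$, the hypothesis on the coefficients is
\begin{equation}\label{eq:hyp}
 B_N\to\infty
 \qquad\text{and}\qquad
 \frac{L(L(B_N))}{B_N}\,\max_{0\le n<N}|b_n|^2\to0 .
\end{equation}
We write $\Cl\{x_N\}$ for the set of subsequential limits of a complex sequence
$(x_N)$ defined for all large $N$. The result we reprove is
\cite[Theorem~2.1]{KT}.

\begin{theorem}[LIL for iterates of inner functions]\label{thm:LIL}
Let $f$ be an inner function with $f(0)=0$ that is not a rotation, and let
$(b_n)$ satisfy~\eqref{eq:hyp}. Then, for $m$-almost every $z\in\T$,
\[
 \Cl\left\{\frac{S_N(z)}{\sqrt{\sigma_N^2L(L(\sigma_N^2))}}\right\}
 =\overline{\D}.
\]
\end{theorem}

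Our first step is the same as in~\cite{CFLQ,KT}. Put
\[
 \F_n=\sigma(X_n),\qquad D_n=X_n-\overline\lambda X_{n+1}.
\]
The $\sigma$-algebras $\F_n$ decrease, the $D_n$ are reverse martingale
differences, and $S_N$ is close to a linear combination of the $D_n$. The
obstacle is that the conditional covariance of $D_n$ is random, because
$\E[D_n^2\mid\F_{n+1}]=\mu X_{n+1}$. In~\cite{KT}, a weighted strong law of large
numbers shows that this randomness averages out almost surely. Each block is then
truncated and padded with auxiliary variables, on a larger probability space, to
make its covariance deterministic. Freedman's inequality, a change of measure
and a conditional Borel--Cantelli lemma complete that proof.

Our observation is that the random term $\mu X_{n+1}$ is a multiple of the next
iterate. In a Laplace transform it can therefore be absorbed into the next
coefficient. Doing so at every step gives the following estimate, which is the
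new ingredient of this paper.

\begin{theorem}[Conditional Laplace transform of a block]\label{thm:Laplace}
Let $0\le p\le q$ be integers and let $0\le\delta\le1-r$. Let
$c_p,\dots,c_{q-1}$ be complex numbers of modulus at most $\delta$, and put
$H=\sum_{n=p}^{q-1}|c_n|^2$. Then, almost everywhere,
\[
 \left|\log\E\Bigl[\exp\Bigl(\Ree\sum_{n=p}^{q-1}c_nD_n\Bigr)\Bigm|\F_q\Bigr]
 -\frac{\kappa H}{4}\right|
 \le\delta+\frac{C\delta H}{1-r},
\]
where $C$ is an absolute constant.
\end{theorem}

The estimate is two-sided and its error bound is deterministic. Thus it says at
once that a block is nearly Gaussian and that it is nearly independent of all
later blocks. This is why none of the tools from~\cite{KT} listed above is
needed. The shortcut depends on the special form of $\E[D_n^2\mid\F_{n+1}]$. We
neither use nor reprove the LIL for general reverse martingale differences
in~\cite[Theorem~2.2]{KT}.

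For constant coefficients, Theorem~\ref{thm:LIL} takes the following form (compare
\cite[Corollary~2.3]{KT}).

\begin{corollary}\label{cor:constant}
Let $b_n=1$ for all $n$, and put $\sigma_f=\sqrt{1-|\lambda|^2}/|1-\lambda|$.
Then, for $m$-almost every $z\in\T$, the sequence $S_N(z)/\sqrt{N\log\log N}$ is
bounded and its cluster set is $\{w\in\C:|w|\le\sigma_f\}$.
\end{corollary}

As explained in~\cite{KT}, this stationary case is also within reach of the work
of Ivrii and Urba\'nski~\cite{IU} and of Cuny and Merlev\`ede~\cite{CM}.

Let us record the sources of the ideas we use. Lemma~\ref{lem:moments}, its
proof, and the identities~\eqref{eq:SM} are from~\cite{CFLQ}. The underlying
martingale approximation goes back to Gordin~\cite{Gor}. Our recursion can be
viewed as a second-order version of that approximation. It is also an explicit
substitute for the spectral analysis of perturbed transfer operators, which is
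carried out for inner functions in~\cite{AN,IU}. The passage from Laplace
transforms to the LIL follows Kolmogorov's blocking scheme, as does~\cite{KT}; see
Tomkins~\cite{Tom} and de Acosta~\cite{dA} for related arguments with independent
summands. Finally, inequality~\eqref{eq:pointwise} is a pointwise form of the
tilting argument behind the Cram\'er and G\"artner--Ellis lower bounds
\cite[Sections~2.2--2.3]{DZ}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} computes the conditional moments of $D_n$.
Section~\ref{sec:Laplace} proves Theorem~\ref{thm:Laplace}, and
Section~\ref{sec:LIL} deduces Theorem~\ref{thm:LIL} and
Corollary~\ref{cor:constant}.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Conditional moments}
Exponents on $X_n$ denote ordinary powers. For $k\ge1$ we have
$\E X_1^k=f(0)^k=0$. Hence the law of $X_1$ has the same Fourier coefficients as
$m$, that is, $T_f$ preserves $m$.

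\begin{lemma}\label{lem:moments}
For every $n\ge0$, the variable $D_n$ is $\F_n$-measurable, $|D_n|\le2$, and
\[
 \E[D_n\mid\F_{n+1}]=0,\qquad
 \E[|D_n|^2\mid\F_{n+1}]=\kappa,\qquad
 \E[D_n^2\mid\F_{n+1}]=\mu X_{n+1}.
\]
\end{lemma}

\begin{proof}
The first two assertions are clear. Since $X_{n+1}$ has law $m$, its powers
$X_{n+1}^k$, $k\in\mathbb Z$, form an orthonormal basis of $L^2(\F_{n+1})$. For
$j\ge1$, invariance of $m$ gives
\[
 \E\bigl[X_n^j\,\overline{X_{n+1}^k}\bigr]
 =\int_\T z^j\,\overline{f(z)^k}\,dm(z).
\]
For $k\le0$ the integrand is $z^jf(z)^{|k|}$, so the integral vanishes. For
$k\ge1$ the integral is the conjugate of the $j$th Taylor coefficient of
$f(z)^k$. As $f(z)=\lambda z+\overline\mu z^2+\cdots$, we get
\[
 \E[X_n\mid\F_{n+1}]=\overline\lambda X_{n+1},\qquad
 \E[X_n^2\mid\F_{n+1}]=\mu X_{n+1}+(\overline\lambda X_{n+1})^2 .
\]
The three formulas follow on expanding $D_n$, $|D_n|^2$ and $D_n^2$ and using
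$|X_n|=|X_{n+1}|=1$.
\end{proof}

\subsection{Reverse martingale differences}\label{sec:Doob}
By Lemma~\ref{lem:moments}, for any complex constants $c_j$ the sums
$\sum_{j=n}^{q-1}c_jD_j$, read in the order $n=q,q-1,\dots,p$, form a martingale
for the filtration $\F_q\subseteq\F_{q-1}\subseteq\dots\subseteq\F_p$. The
exponentials of their real parts form a positive submartingale. Doob's maximal
inequality \cite[Section~14.6]{Wil} therefore gives, for real $t$,
\begin{equation}\label{eq:Doob}
 m\Bigl\{\max_{p\le n\le q}\Ree\sum_{j=n}^{q-1}c_jD_j\ge t\Bigr\}
 \le e^{-t}\,\E\exp\Bigl(\Ree\sum_{j=p}^{q-1}c_jD_j\Bigr).
\end{equation}

\section{Laplace transform of the partial sums of reverse martingale differences}
\label{sec:Laplace}

In this section $O(y)$ denotes a quantity, possibly random, whose modulus is at
most an absolute constant times $y$ almost everywhere.

\begin{lemma}[One step]\label{lem:step}
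For $u\in\C$ with $|u|\le2$,
\[
 \E\bigl[e^{\Ree(uD_n)}\bigm|\F_{n+1}\bigr]
 =\exp\Bigl(\frac\kappa4|u|^2+\frac14\Ree(\mu u^2X_{n+1})+O(|u|^3)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $Y=\Ree(uD_n)$. Then $|Y|\le2|u|\le4$ and
$2Y^2=|u|^2|D_n|^2+\Ree(u^2D_n^2)$. By Taylor's formula and
Lemma~\ref{lem:moments}, $\E[e^Y\mid\F_{n+1}]=1+x$ with
\[
 x=\frac\kappa4|u|^2+\frac14\Ree(\mu u^2X_{n+1})+O(|u|^3).
\]
Since $e^Y\ge1+Y$, we have $x\ge0$. Hence
$\log(1+x)=x+O(x^2)=x+O(|u|^3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Laplace}}
Define complex numbers $h_p,\dots,h_q$ by
\begin{equation}\label{eq:recursion}
 h_p=0,\qquad h_{n+1}=\overline\lambda h_n+\frac\mu4(c_n+h_n)^2 .
\end{equation}
They satisfy $|h_{n+1}|\le r|h_n|+\frac12|h_n|^2+\frac12|c_n|^2$. As
$r\delta+\delta^2\le\delta$, induction gives $|h_n|\le\delta$ for all $n$. Since
$\delta\le1-r$, it follows that
$|h_{n+1}|\le\frac{1+r}2|h_n|+\frac12|c_n|^2$, and we sum this over $n$. Thus
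\begin{equation}\label{eq:hbounds}
 \max_{p\le n\le q}|h_n|\le\delta,\qquad \sum_{n=p}^{q}|h_n|\le\frac H{1-r}.
\end{equation}

Put $u_n=c_n+h_n$, so that $|u_n|\le2\delta\le2$ and
\[
 c_nD_n+h_nX_n=u_nD_n+\overline\lambda h_nX_{n+1}.
\]
Both $|u_n|^2-|c_n|^2$ and $|u_n|^3$ are $O(\varepsilon_n)$, where
$\varepsilon_n=\delta(|c_n|^2+|h_n|)$. So Lemma~\ref{lem:step} and
\eqref{eq:recursion} give
\begin{equation}\label{eq:carry}
 \E\bigl[e^{\Ree(c_nD_n+h_nX_n)}\bigm|\F_{n+1}\bigr]
 =\exp\Bigl(\Ree(h_{n+1}X_{n+1})+\frac\kappa4|c_n|^2+O(\varepsilon_n)\Bigr).
\end{equation}
We claim that, for $p\le n\le q$ and with the same implied constant as
in~\eqref{eq:carry},
\[
 \E\Bigl[\exp\Bigl(\Ree\sum_{j=p}^{n-1}c_jD_j\Bigr)\Bigm|\F_n\Bigr]
 =\exp\Bigl(\Ree(h_nX_n)+\frac\kappa4\sum_{j=p}^{n-1}|c_j|^2
   +O\Bigl(\sum_{j=p}^{n-1}\varepsilon_j\Bigr)\Bigr).
\]
For $n=p$ both sides equal $1$. To pass from $n$ to $n+1$, read the claim as an
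upper and a lower bound with deterministic error terms. Multiply each by the
positive $\F_n$-measurable function $e^{\Ree(c_nD_n)}$, condition on $\F_{n+1}$,
and apply~\eqref{eq:carry}. This proves the claim. The case $n=q$ is the theorem,
because \eqref{eq:hbounds} gives $|h_qX_q|\le\delta$ and
$\sum_j\varepsilon_j\le2\delta H/(1-r)$. \qed

\section{LIL for inner functions}\label{sec:LIL}

Assume~\eqref{eq:hyp}. Define $\beta_{-1}=0$ and
$\beta_n=b_n+\overline\lambda\beta_{n-1}$, and put
\[
 M_N=\sum_{n=0}^{N-1}\beta_nD_n,\qquad
 V_N=\kappa\sum_{n=0}^{N-1}|\beta_n|^2,\qquad
 \ell_N=L(L(V_N)),\qquad a_N=\sqrt{V_N\ell_N}.
\]
Summation by parts, and the orthogonality of $D_0,\dots,D_{N-1},X_N$ given by
Lemma~\ref{lem:moments}, yield
\begin{equation}\label{eq:SM}
 S_N=M_N+\overline\lambda\beta_{N-1}X_N,\qquad
 \sigma_N^2=V_N+r^2|\beta_{N-1}|^2 .
\end{equation}
Let $\Delta_N=\max_{n<N}|\beta_n|$. The recursion for $\beta_n$ gives
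$\Delta_N\le(1-r)^{-1}\max_{n<N}|b_n|$ and $B_N\le4V_N/\kappa$. Since
$L(L(x))/x$ is decreasing, the latter implies
$\ell_N/V_N\le4L(L(B_N))/(\kappa B_N)$. Hence~\eqref{eq:hyp} gives
\begin{equation}\label{eq:hyp2}
 V_N\to\infty,\qquad \Delta_N^2\ell_N/V_N\to0 .
\end{equation}
In particular $V_{N-1}\sim V_N\sim\sigma_N^2$ and $|S_N-M_N|\le\Delta_N=o(a_N)$.
It is therefore enough to prove that $\Cl\{M_N/a_N\}=\overline\D$ almost
everywhere.

For large $N$ and $0\le p\le N$, put $Z_{p,N}=(M_N-M_p)/a_N$. Fix $\zeta\in\C$
and apply Theorem~\ref{thm:Laplace} with $q=N$ and
$c_n=2\overline\zeta\,\ell_N\beta_n/a_N$. We may take
$\delta=2|\zeta|\Delta_N\sqrt{\ell_N/V_N}$, which tends to $0$
by~\eqref{eq:hyp2}, and we have $\kappa H/4=|\zeta|^2\ell_N(1-V_p/V_N)$. Thus, as
$N\to\infty$,
\begin{equation}\label{eq:key}
 \E\bigl[e^{2\ell_N\Ree(\overline\zeta Z_{p,N})}\bigm|\F_N\bigr]
 =\exp\Bigl(|\zeta|^2\Bigl(1-\frac{V_p}{V_N}\Bigr)\ell_N+o(\ell_N)\Bigr),
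\end{equation}
where the error is uniform in $p$ and almost everywhere uniform on $\T$.

We shall use two subsequences. Let $t_k=\rho^k$ with $\rho>1$, or let $t_k=k^k$,
and let $N_k$ be the least $N$ with $V_N\ge t_k$. Since $V_{N-1}\sim V_N$, in
both cases
\begin{equation}\label{eq:grid}
 V_{N_k}\sim t_k,\qquad \ell_{N_k}\sim\log k .
\end{equation}

\begin{proposition}[Upper bound]\label{prop:upper}
Almost everywhere, the sequence $M_N/a_N$ is bounded and
$\Cl\{M_N/a_N\}\subseteq\overline\D$.
\end{proposition}

\begin{proof}
Fix $u\in\T$ and $x,\theta>0$. Combining \eqref{eq:Doob} and~\eqref{eq:key}, with
$\zeta=xu/\theta$ and $t=2\ell_Nx^2/\theta$, we obtain
\begin{equation}\label{eq:maximal}
 m\Bigl\{\max_{p\le n\le N}\Ree(\overline uZ_{n,N})\ge x\Bigr\}
 \le e^{-(x^2/\theta+o(1))\ell_N}
 \qquad\text{whenever }1-\frac{V_p}{V_N}\le\theta .
\end{equation}
Let $\varepsilon>0$ and take $t_k=(1+\varepsilon^2)^k$, so that
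$1-V_{N_{k-1}}/V_{N_k}\le\varepsilon^2$ for large $k$. Apply \eqref{eq:maximal}
with $\theta=1$, and then with $\theta=\varepsilon^2$ and $-u$ in place of $u$:
\begin{align*}
 m\bigl\{\Ree(\overline uZ_{0,N_k})\ge1+\varepsilon\bigr\}
 &\le k^{-(1+\varepsilon)^2+o(1)},\\
 m\Bigl\{\max_{N_{k-1}\le n\le N_k}\Ree(-\overline uZ_{n,N_k})
   \ge2\varepsilon\Bigr\}&\le k^{-4+o(1)} .
\end{align*}
Both bounds are summable, and $M_n/a_{N_k}=Z_{0,N_k}-Z_{n,N_k}$. By the
Borel--Cantelli lemma, almost everywhere and for all large $k$,
\[
 \Ree(\overline uM_n)\le(1+3\varepsilon)a_{N_k}
 \qquad(N_{k-1}\le n\le N_k).
\]
In this range $a_{N_k}/a_n\le a_{N_k}/a_{N_{k-1}}\to\sqrt{1+\varepsilon^2}$.
Letting $\varepsilon\downarrow0$ along a sequence gives
$\limsup_n\Ree(\overline uM_n)/a_n\le1$ almost everywhere. The proposition
follows on letting $u$ range over a countable dense subset of $\T$ that contains
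$\pm1$ and $\pm i$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $w\in\D$ and $\eta>0$ satisfy $|w|+2\eta<1$. Then
$\liminf_N|M_N/a_N-w|\le2\eta$ almost everywhere.
\end{proposition}

\begin{proof}
Put $s=(|w|+2\eta)^2<1$ and $\zeta_j=w+i^j\eta$ for $0\le j\le3$, and let
\[
 g_\zeta(y)=2\Ree(\overline\zeta y)-|\zeta|^2=|y|^2-|y-\zeta|^2
 \qquad(y,\zeta\in\C).
\]
If $|y-w|<2\eta$, then $g_w(y)\le|y|^2\le s$. If $|y-w|\ge2\eta$, then
$\Ree(i^{-j}(y-w))\ge\eta$ for some $j$. For this $j$ we have
$|y-\zeta_j|^2\le|y-w|^2-\eta^2$, that is, $g_w(y)\le g_{\zeta_j}(y)-\eta^2$.
Hence, for all $y\in\C$ and $\ell>0$,
\begin{equation}\label{eq:pointwise}
 e^{\ell g_w(y)}\le e^{s\ell}\,\mathbf 1_{\{|y-w|<2\eta\}}
 +e^{-\eta^2\ell}\sum_{j=0}^3e^{\ell g_{\zeta_j}(y)} .
\end{equation}

Now take $t_k=k^k$, so that $V_{N_{k-1}}/V_{N_k}\to0$, and put
\[
 Z_k=Z_{N_{k-1},N_k},\qquad A_k=\{|Z_k-w|<2\eta\}.
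\]
By \eqref{eq:key} and~\eqref{eq:grid}, for each fixed $\zeta$ we have
$\E[\exp(\ell_{N_k}g_\zeta(Z_k))\mid\F_{N_k}]=k^{o(1)}$. Substitute $y=Z_k$ and
$\ell=\ell_{N_k}$ in~\eqref{eq:pointwise} and condition on $\F_{N_k}$. This gives
\[
 k^{o(1)}\le k^{s+o(1)}\,m(A_k\mid\F_{N_k})+4k^{-\eta^2+o(1)},
\]
with errors that are almost everywhere uniform on $\T$. Since $s<1$, there is a
deterministic $k_0$ such that $m(A_k\mid\F_{N_k})\ge1/k$ almost everywhere for
all $k\ge k_0$.

The events $A_{k+1},A_{k+2},\dots$ belong to $\F_{N_k}$. Therefore, for
$k_0\le k<K$,
\[
 m\Bigl(\bigcap_{j=k}^KA_j^c\Bigr)
 \le\Bigl(1-\frac1k\Bigr)\,m\Bigl(\bigcap_{j=k+1}^KA_j^c\Bigr)
 \le\dots\le\prod_{j=k}^K\Bigl(1-\frac1j\Bigr)=\frac{k-1}K .
\]
Letting $K\to\infty$ shows that almost every point lies in infinitely many $A_k$.
Finally,
\[
 \frac{M_{N_k}}{a_{N_k}}-Z_k
 =\frac{M_{N_{k-1}}}{a_{N_{k-1}}}\cdot\frac{a_{N_{k-1}}}{a_{N_k}}
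 \longrightarrow0\qquad\text{almost everywhere},
\]
because the first factor is bounded by Proposition~\ref{prop:upper} and the
second tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LIL}]
Apply Proposition~\ref{prop:lower} to all $w$ in a countable dense subset of $\D$
and all rational $\eta>0$ with $|w|+2\eta<1$. Almost everywhere, the closed set
$\Cl\{M_N/a_N\}$ then contains every such $w$, and so it contains $\overline\D$.
Proposition~\ref{prop:upper} gives the opposite inclusion. By \eqref{eq:SM}
and~\eqref{eq:hyp2}, the sequence in the theorem has the same cluster set as
$M_N/a_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Condition~\eqref{eq:hyp} holds with $B_N=N$, and
$\beta_n\to(1-\overline\lambda)^{-1}$. Hence
$\sigma_N^2\sim V_N\sim\sigma_f^2N$. The cluster set is given by
Theorem~\ref{thm:LIL}, and boundedness follows from
Proposition~\ref{prop:upper} and~\eqref{eq:SM}.
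\end{proof}

\end{document}
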